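\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bl}{\hfill\rule{2mm}{2mm}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\noindent}
\newtheorem{mainthm}{Theorem}

\begin{document}

\title{A short proof of the sharp $L^p$-Moser inequality\\ on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule \vspace{0.2cm}

\n {\bf Abstract}

Let $(M,g)$ be a closed Riemannian manifold of dimension $n \geq 2$, let $p>1$ and put $r = \frac{p(n+p)}{n}$. Alves and Ceccon proved that the Moser inequality
\[
\|u\|_{L^r(M)}^{\frac{r\tau}{p}} \leq \left( A(p,n)^{\frac{\tau}{p}} \|\nabla_g u\|_{L^p(M)}^\tau + B \|u\|_{L^p(M)}^\tau \right) \|u\|_{L^p(M)}^{\frac{p\tau}{n}}
\]
holds with the best Euclidean constant $A(p,n)$ and a finite $B$ whenever $1 \leq \tau \leq \min\{p,2\}$. We give a short proof which needs no blow-up analysis, regularity theory or symmetrization. It covers the larger range $1 \leq \tau \leq 2$ for every $p>1$, and it yields extremal functions for $1\le\tau<2$.

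\vspace{0.4cm} \hrule \vspace{0.2cm}

\section{Introduction}

The Moser inequality goes back to the iteration method for elliptic equations \cite{Mo} and belongs to the Gagliardo-Nirenberg family. Its best constant in $\R^n$ was studied by Beckner \cite{Beck}. Sharp inequalities of this family on compact manifolds are the subject of \cite{AC}, \cite{Bro}, \cite{CD}, \cite{CM1}, \cite{CM2} and \cite{CS}.

Throughout, $n \geq 2$, $p>1$ and $r = \frac{p(n+p)}{n}$. We write $A(p,n)$ for the least constant in the {\em Euclidean Moser inequality}
\begin{equation}\label{ME}
\int_{\R^n} |v|^r\, dx \leq A(p,n) \left( \int_{\R^n} |\nabla v|^p\, dx \right) \left( \int_{\R^n} |v|^p\, dx \right)^{\frac{p}{n}}, \qquad v \in W^{1,p}(\R^n). \tag{$M_E$}
\end{equation}

Let $(M,g)$ be a smooth compact $n$-dimensional Riemannian manifold without boundary, and let $\|\cdot\|_q$ denote the norm of $L^q(M,dv_g)$. Given $\tau \geq 1$, we say that the {\em Riemannian Moser inequality} $M_R(A,B)$ is valid if every $u \in H^{1,p}(M)$ satisfies
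\begin{equation}
\left( \int_M |u|^r\, dv_g \right)^{\frac{\tau}{p}} \leq \Big( A \|\nabla_g u\|_p^\tau + B \|u\|_p^\tau \Big) \left( \int_M |u|^p\, dv_g \right)^{\frac{\tau}{n}}. \tag{$M_R(A,B)$}
\end{equation}
Constant functions force $B \geq |M|^{-\tau/n}$, where $|M|$ is the volume of $M$. The functions $v(x/t)$ in normal coordinates, with $v \in C_0^\infty(\R^n)$ and $t \to 0$, force $A \geq A(p,n)^{\tau/p}$. The question is whether this last value of $A$ is admissible. With the convention $\inf \emptyset = \infty$, set
\begin{gather*}
B_\varepsilon = \inf \{ B :\ M_R(A(p,n)^{\frac{\tau}{p}} + \varepsilon, B) \mbox{ is valid} \}, \qquad {\cal B} = \lim_{\varepsilon \to 0^+} B_\varepsilon, \\
B_{opt} = \inf \{ B :\ M_R(A(p,n)^{\frac{\tau}{p}}, B) \mbox{ is valid} \}.
\end{gather*}
The limit exists by monotonicity. We prove the following.

\begin{mainthm}\label{main}
Let $(M,g)$ be a closed smooth Riemannian manifold of dimension $n \geq 2$. For every $p>1$ and $1 \leq \tau \leq 2$, one has ${\cal B} = B_{opt} < \infty$, and $M_R(A(p,n)^{\frac{\tau}{p}}, {\cal B})$ is valid.
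\end{mainthm}

For $\tau \leq \min\{p,2\}$ this is the main theorem of Alves and Ceccon \cite[Theorem 1]{AC}, which extends cases obtained by Brouttelande \cite{Bro}, Ceccon and Montenegro \cite{CM1}, \cite{CM2}, and Chen and Sun \cite{CS}. We have not found the range $p < \tau \leq 2$ in the literature. The bound $\tau \leq 2$ cannot be raised in general: for $p=2$, the test function expansion of Mukherjee and Sarkar \cite[Section 4]{MS} excludes every $\tau>2$ once the scalar curvature is positive at some point.

A non-zero function which gives equality in $M_R(A(p,n)^{\tau/p}, B_{opt})$ is called {\em extremal}. The case $\tau=2$ of Theorem \ref{main} quickly implies the next result, obtained in \cite[Theorem 2]{AC} for $\tau < \min\{p,2\}$.

\begin{mainthm}\label{extremal}
Under the assumptions of Theorem \ref{main}, if $\tau<2$, then $M_R(A(p,n)^{\frac{\tau}{p}}, B_{opt})$ has an extremal function.
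\end{mainthm}

The proof in \cite{AC} is a blow-up analysis of a family of minimizers. It uses the almost sharp inequality on $M$, Tolksdorf's regularity theorem, local $L^\infty$ estimates, a first rescaling to obtain concentration, and a second rescaling to obtain a pointwise decay bound. For sharp Sobolev inequalities there is also a route through symmetrization (see \cite{MNQ}, \cite{MQ}). It requires a sharp isoperimetric estimate for small volumes, which those papers also obtain by blow-up.

We keep the outer frame of \cite{AC} and its predecessors: take a minimizer, bound its second moments about a point, and compare with $\R^n$ in normal coordinates. The difficulty lies in the moment bound, and our contribution is to obtain it in a few lines. If $u$ is the minimizer and $\phi$ is a weight, we use $\phi u$ once as a competitor and once as a test function. The two resulting inequalities bound an $L^r$ norm of the weight by an $L^p$ norm, up to gradient terms. For a weight that vanishes on half of the mass of $u^r$, H\"older's inequality goes in the opposite direction with a factor smaller than one, because $r>p$. The weight must therefore be small. None of the tools listed in the previous paragraph is needed.

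The ingredients have well-known sources. For $p=2$, the additive problem with a parameter that we use is studied in \cite{BP} and \cite{DELL}. Weighted test functions are the basis of Agmon's decay estimates \cite{Ag}. The gain from $r>p$ is a quantitative form of the strict subadditivity of Lions \cite{Li}. Cutting a Lipschitz function at its median is standard in concentration of measure; compare Gromov and Milman \cite{GM}.

\section{Proof of Theorem \ref{main}}

The argument has three steps.

- Section \ref{EL} derives two inequalities for the minimizer of an additive problem.

- Section \ref{conc} deduces from them the second moment bound.

- Section \ref{final} transfers the minimizer to $\R^n$ and concludes.

\medskip

The letter $c$ denotes positive constants that depend only on $(M,g)$ and $p$ and may change from line to line. Fix $\delta>0$ smaller than the injectivity radius of $M$. Besides \eqref{ME}, we use three textbook facts.

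\medskip

\n (F1) {\em Rellich-Kondrachov theorem.} $H^{1,p}(M)$ embeds compactly in $L^p(M)$ and in $L^r(M)$. Note that $r < \frac{np}{n-p}$ when $p<n$.

\medskip

\n (F2) {\em Whitney's theorem.} There is a smooth embedding $F = (F_1,\dots,F_N) : M \to \R^N$. We fix one and dilate it so that $|\nabla_g F_i| \leq 1$ for all $i$. It satisfies
\[
\min\{ d_g(x,y), \delta \} \leq c\, |F(x) - F(y)| \qquad \mbox{for all } x,y \in M.
\]
Indeed, by compactness, this holds near the diagonal because $dF$ is injective, and away from the diagonal because $F$ is injective.

\medskip

\n (F3) {\em Cartan expansion.} In normal coordinates $x$ on any geodesic ball of radius $\delta$, the Euclidean and Riemannian volumes and gradients satisfy
\[
(1 - c|x|^2)\, dv_g \leq dx \leq (1 + c|x|^2)\, dv_g, \qquad |\nabla v|^p \leq (1 + c|x|^2)\, |\nabla_g v|^p .
\]

\subsection{The Euler-Lagrange equation of an additive problem}\label{EL}

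Put $\theta = \frac{p}{r} = \frac{n}{n+p} \in (0,1)$ and $k = \big(\frac{\theta}{1-\theta}\big)^{1/p}$. For $0 < h \leq 1$ and $u \in H^{1,p}(M)$, define the function
\[
e_h(u) = \Big( \theta h^p |\nabla_g u|^p + (1-\theta) |u|^p \Big)^{\frac{1}{p}},
\]
and let $S_h$ be the largest constant such that
\begin{equation}\label{S}
S_h \|u\|_r^p \leq \int_M e_h(u)^p\, dv_g \qquad \mbox{for all } u \in H^{1,p}(M).
\end{equation}
By (F1) and weak lower semicontinuity, equality holds for some $u_h$ with $\|u_h\|_r = 1$. In particular $S_h>0$. Replacing $u_h$ by $|u_h|$, we may assume $u_h \geq 0$. This function is a weak solution of
\begin{equation}\label{pde}
-\theta h^p\, {\rm div}_g \big( |\nabla_g u_h|^{p-2} \nabla_g u_h \big) + (1-\theta) u_h^{p-1} = S_h u_h^{r-1}.
\end{equation}
Its mass and its energy define two probability measures on $M$, both depending on $h$:
\[
d\mu = u_h^r\, dv_g, \qquad d\nu = S_h^{-1} e_h(u_h)^p\, dv_g .
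\]

We claim that {\em every Lipschitz function $\phi \geq 0$ on $M$ satisfies}
\begin{align}
\|\phi\|_{L^r(\mu)} &\leq \|\phi\|_{L^p(\nu)} + kh \|\nabla_g \phi\|_{L^p(\nu)}, \label{one} \\
\int_M \phi\, d\nu &\leq \int_M \phi\, d\mu + kh \int_M |\nabla_g \phi|\, d\nu . \label{two}
\end{align}

The definition of $e_h$ gives the pointwise bounds
\begin{equation}\label{point}
\theta^{\frac{1}{p}} h |\nabla_g u_h| \leq e_h(u_h), \qquad \theta^{\frac{1}{p}} u_h \leq k\, e_h(u_h).
\end{equation}
At each point $e_h(u)$ is a norm of the pair $(\nabla_g u, u)$. So the product rule and the triangle inequality give
\begin{equation}\label{leib}
e_h(\phi u_h) \leq \phi\, e_h(u_h) + \theta^{\frac{1}{p}} h u_h |\nabla_g \phi| \leq \big( \phi + kh |\nabla_g \phi| \big)\, e_h(u_h).
\end{equation}
Taking $u = \phi u_h$ in \eqref{S}, we find
\[
\|\phi\|_{L^r(\mu)} = \|\phi u_h\|_r \leq \big\| \phi + kh|\nabla_g \phi| \big\|_{L^p(\nu)},
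\]
and \eqref{one} follows from Minkowski's inequality. Next, testing \eqref{pde} with $\phi u_h$ gives
\[
S_h \int_M \phi\, d\nu = S_h \int_M \phi\, d\mu - \theta h^p \int_M u_h |\nabla_g u_h|^{p-2} \langle \nabla_g u_h, \nabla_g \phi \rangle\, dv_g .
\]
By \eqref{point}, $\theta h^p u_h |\nabla_g u_h|^{p-1} \leq kh\, e_h(u_h)^p$. This proves \eqref{two}.

\subsection{Concentration of mass and energy}\label{conc}

We show that {\em there is a point $x_h \in M$ such that $\rho = \min\{ d_g(\cdot,x_h), \delta \}$ satisfies}
\begin{equation}\label{moment}
\int_M \rho^2\, d\mu + \int_M \rho^2\, d\nu \leq c h^2 .
\end{equation}

Let $w \geq 0$ be a Lipschitz function with $|\nabla_g w| \leq 1$ and $\mu(\{w>0\}) \leq \frac12$, and put $X = \|w\|_{L^{2p}(\nu)}$. Since $\nu$ is a probability measure, $\|w\|_{L^q(\nu)} \leq X$ for $1 \leq q \leq 2p$. Hence \eqref{one} with $\phi = w^2$ and \eqref{two} with $\phi = w^{2p}$ give
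\begin{equation}\label{w}
\|w^2\|_{L^r(\mu)} \leq X^2 + 2khX, \qquad X^{2p} \leq \int_M w^{2p}\, d\mu + 2pkh X^{2p-1}.
\end{equation}
By H\"older's inequality on the set $\{w>0\}$,
\[
\int_M w^{2p}\, d\mu \leq \mu(\{w>0\})^{1 - \frac{p}{r}}\, \|w^2\|_{L^r(\mu)}^p \leq 2^{\theta-1} (X^2 + 2khX)^p .
\]
If $X>0$, insert this in the second inequality of \eqref{w} and divide by $X^{2p}$. With $t = 2kh/X$, we obtain
\[
1 \leq 2^{\theta-1} (1+t)^p + pt .
\]
As $2^{\theta-1}<1$, the number $t$ is bounded below by a positive constant depending only on $n$ and $p$. Thus $X \leq ch$, which is also true if $X=0$. Using the first inequality of \eqref{w} again, we conclude that
\begin{equation}\label{half}
\int_M w^2\, d\mu + \int_M w^2\, d\nu \leq \|w^2\|_{L^r(\mu)} + X^2 \leq ch^2 .
\end{equation}

Now let $a_i$ be a median of $F_i$ with respect to $\mu$, so that each of the sets $\{F_i > a_i\}$ and $\{F_i < a_i\}$ has $\mu$-measure at most $\frac12$. Put $a = (a_1,\dots,a_N)$. Summing \eqref{half} over the $2N$ functions $w = (F_i - a_i)^{\pm}$, we get
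\[
\int_M |F - a|^2\, d\mu + \int_M |F - a|^2\, d\nu \leq ch^2 .
\]
Choose $x_h$ to be a minimum point of $|F-a|$ on $M$. By (F2),
\[
\rho(x) \leq c\, |F(x) - F(x_h)| \leq 2c\, |F(x) - a| \qquad \mbox{for all } x \in M,
\]
and \eqref{moment} follows.

\subsection{The final argument}\label{final}

Since $\frac{\theta p}{n} = 1-\theta$, inequality \eqref{ME} and the weighted arithmetic-geometric mean inequality show that every $v \in W^{1,p}(\R^n)$ satisfies
\begin{equation}\label{add}
\begin{split}
\left( \frac{h^p}{A(p,n)} \int_{\R^n} |v|^r dx \right)^{\theta} &\leq \left( h^p \int_{\R^n} |\nabla v|^p dx \right)^{\theta} \left( \int_{\R^n} |v|^p dx \right)^{1-\theta} \\
&\leq \int_{\R^n} \big( \theta h^p |\nabla v|^p + (1-\theta)|v|^p \big)\, dx .
\end{split}
\end{equation}

The Lipschitz function $\eta = 1 - (\rho/\delta)^3$ vanishes outside $B(x_h,\delta)$, and on $M$ it satisfies
\[
0 \leq \eta \leq 1, \qquad \eta^r \geq 1 - c\rho^2, \qquad |\nabla_g \eta| \leq c\rho^2 .
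\]
Let $v \in W^{1,p}(\R^n)$ be the function $\eta u_h$, written in normal coordinates at $x_h$ and extended by zero. In these coordinates $|x| = \rho$ on $B(x_h,\delta)$. By (F3) and \eqref{moment},
\[
\int_{\R^n} |v|^r dx \geq \int_M (1 - c\rho^2)\, d\mu \geq 1 - ch^2 .
\]
Similarly, by (F3), \eqref{leib} with $\phi=\eta$, the bounds $\rho\le\delta$ and $h\le1$, and \eqref{moment},
\begin{align*}
\int_{\R^n} \big( \theta h^p |\nabla v|^p + (1-\theta)|v|^p \big)\, dx &\leq \int_M (1 + c\rho^2)\, e_h(\eta u_h)^p\, dv_g \\
&\leq S_h \int_M (1 + c\rho^2)\, d\nu \leq S_h (1 + ch^2).
\end{align*}
Substituting both estimates in \eqref{add}, we arrive at
\[
(1 - ch^2)\, S_h^{-\frac{1}{\theta}} \leq A(p,n)\, h^{-p} (1 + ch^2)^{\frac{1}{\theta}} .
\]
Hence there is $h_0 \in (0,1]$, depending only on $(M,g)$ and $p$, such that
\begin{equation}\label{key}
S_h^{-\frac{2}{\theta p}} \leq A(p,n)^{\frac{2}{p}} h^{-2} + c \qquad \mbox{for all } 0 < h \leq h_0 .
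\end{equation}

Now take any $u \in H^{1,p}(M)$ with $\|u\|_p = 1$, and define $h$ by
\[
h^{-2} = \|\nabla_g u\|_p^2 + h_0^{-2}.
\]
Then $h \leq h_0$ and $h \|\nabla_g u\|_p \leq 1$, so $\int_M e_h(u)^p\, dv_g \leq 1$. By \eqref{S}, $\int_M |u|^r dv_g \leq S_h^{-1/\theta}$, and \eqref{key} gives
\begin{equation}\label{tau2}
\left( \int_M |u|^r\, dv_g \right)^{\frac{2}{p}} \leq A(p,n)^{\frac{2}{p}} \|\nabla_g u\|_p^2 + K,
\end{equation}
where $K = A(p,n)^{2/p} h_0^{-2} + c$ does not depend on $u$.

For $1 \leq \tau \leq 2$, raise \eqref{tau2} to the power $\frac{\tau}{2}$ and use the subadditivity of $s \mapsto s^{\tau/2}$. The two sides of $M_R(A,B)$ are homogeneous of the same degree in $u$, so $M_R(A(p,n)^{\tau/p}, K^{\tau/2})$ is valid. Therefore $B_\varepsilon \leq B_{opt} \leq K^{\tau/2}$ for all $\varepsilon>0$, and ${\cal B} \leq B_{opt} < \infty$. Finally, $M_R(A(p,n)^{\tau/p} + \varepsilon, B_\varepsilon + \varepsilon)$ is valid by the definition of $B_\varepsilon$. Letting $\varepsilon \to 0$ for each fixed $u$ shows that $M_R(A(p,n)^{\tau/p}, {\cal B})$ is valid, whence $B_{opt} \leq {\cal B}$. \bl

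\section{Existence of extremal functions}

We prove Theorem \ref{extremal}. Let $1 \leq \tau < 2$. By homogeneity, $B_{opt}$ is the supremum of
\[
D(u) = \left( \int_M |u|^r\, dv_g \right)^{\frac{\tau}{p}} - A(p,n)^{\frac{\tau}{p}} \|\nabla_g u\|_p^\tau
\]
over all $u \in H^{1,p}(M)$ with $\|u\|_p = 1$. For such $u$, inequality \eqref{tau2} gives
\[
D(u) \leq (s^2 + K)^{\frac{\tau}{2}} - s^\tau, \qquad s = A(p,n)^{\frac{1}{p}} \|\nabla_g u\|_p .
\]
Because $\tau<2$, the right-hand side tends to $0$ as $s \to \infty$, whereas $B_{opt} \geq |M|^{-\tau/n} > 0$. Every maximizing sequence is therefore bounded in $H^{1,p}(M)$. By (F1), a subsequence converges to some $u_0$ weakly in $H^{1,p}(M)$ and strongly in $L^p(M)$ and $L^r(M)$. Then $\|u_0\|_p = 1$, and weak lower semicontinuity of the gradient norm gives $D(u_0) \geq B_{opt}$. Hence $u_0$ is extremal. \bl

\end{document}
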